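\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\tG}{\widetilde G}
\newcommand{\tK}{\widetilde K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\tB}{\widetilde{\mathcal B}}

\title[Local constancy of characters]{A short proof of Korman's theorem on the local constancy of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Korman gave an explicit neighbourhood of a compact, tame, regular semisimple element $\gamma$ of a reductive $p$-adic group on which an irreducible character is constant. We give a short proof that uses only Fourier expansion on finite abelian groups and the basic structure of Moy--Prasad subgroups. The proof lowers Korman's bound $\max\{\rho(\pi),s(\gamma)\}+s(\gamma)$ to $\max\{\rho(\pi),s(\gamma)\}$. It does not need $\gamma$ to be compact, the field to have characteristic zero, or the Lie algebra to carry an invariant bilinear form.
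\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a nonarchimedean local field with valuation $\nu$, normalized by $\nu(k^\times)=\mathbb Z$. Let $\mathbf G$ be a connected reductive $k$-group and $G=\mathbf G(k)$. Write $\cB$ for the extended Bruhat--Tits building of $G$, and $G_{y,t}$ ($y\in\cB$, $t\ge0$) for the Moy--Prasad subgroups. For $S\subset G$, let ${}^GS$ be the union of the conjugates of $S$.

Let $\mathbf T$ be a maximal $k$-torus that splits over a finite tamely ramified Galois extension $E/k$. Let $\Phi$ be its set of roots over $E$, and let $T_t$ be the filtration subgroups of $T=\mathbf T(k)$. Fix a regular element $\gamma\in T$, so $\alpha(\gamma)\neq1$ for all $\alpha\in\Phi$, and put
\[
s=s(\gamma)=\max_{\alpha\in\Phi}\nu(\alpha(\gamma)-1)
\]
($s=0$ if $\Phi$ is empty). Since $\Phi=-\Phi$, we have $s\ge0$. Fix a point $x\in\cB$ that lies in the apartment of $\mathbf T$ over $E$; such points exist by (F1) below.

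Let $(\pi,V)$ be an irreducible admissible complex representation of $G$. Its depth $\rho$ is the least $t\ge0$ such that $V^{G_{y,t+}}\ne0$ for some $y\in\cB$. Its character is the distribution $\Theta_\pi(f)=\tr\pi(f)$.

The main theorem of Korman \cite{Ko} states that \emph{$\Theta_\pi$ is constant on ${}^G(\gamma T_{R+})$, where $R=\max\{\rho,s\}+s$}. He assumes that $\gamma$ is compact, that $k$ has characteristic zero, and that an invariant bilinear form identifies the Moy--Prasad lattices in the Lie algebra with those in its dual (his hypothesis (HB)). We prove the following without these three assumptions.

\begin{theorem}\label{main}
Let $r=\max\{\rho,s\}$, and let $e_{r+}\colon V\to V^{G_{x,r+}}$ be the averaging projection. On the open set ${}^G(\gamma G_{x,r+})$, the distribution $\Theta_\pi$ is represented by the constant $\tr(\pi(\gamma)e_{r+})$.
\end{theorem}

This contains Korman's theorem, because $T_{R+}\subset T_{r+}\subset G_{x,r+}$. The elements of $\gamma T_{r+}$ are regular: for $\xi\in T_{r+}$ we have $\nu(\alpha(\xi)-1)>s\ge\nu(\alpha(\gamma)^{-1}-1)$, so $\alpha(\gamma\xi)\ne1$. Thus the theorem also gives the values of Harish-Chandra's character function at all points of ${}^G(\gamma T_{r+})$. If $\gamma$ is compact, it normalizes $G_{x,r+}$, and the constant is the trace of $\gamma$ on $V^{G_{x,r+}}$.

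\subsection*{Earlier results}
Local constancy on the regular set, without an explicit neighbourhood, is due to Harish-Chandra \cite{HC}. Howe \cite{Ho} gave an elementary proof for $GL_n$. The closest quantitative results are the following.

\begin{itemize}
\item Korman \cite{Ko} follows Howe and decomposes $V$ under a nonabelian group $G_{x,t}$. He uses Clifford theory to pass to abelian subquotients, whose characters he represents by cosets in the Lie algebra. He then applies the theorem that cosets occurring in $\pi$ beyond its depth contain nilpotent elements. He controls these elements with a result of Adler and DeBacker \cite{AD} and a computation in a Chevalley basis.

\item Adler and Korman \cite{AK} determine a domain of validity for the local character expansion about a tame semisimple element. For regular $\gamma$ this gives the bound $\max\{\rho,2s\}$. They also work with partial traces and nilpotent cosets, and add Harish-Chandra's descent and DeBacker's homogeneity theorem. Their hypotheses include (HB) and the existence of a mock exponential map.

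\item Meyer and Solleveld \cite[\S7]{MS} use the Schneider--Stuhler resolution and its acyclicity on finite convex subcomplexes of the building. They allow general tori and general coefficients. When $\mathbf T$ contains a maximal $k$-split torus, their proof gives the bound $\max\{e,s\}$, where the integer $e$ is the level of $\pi$; see also \cite{Wi}. Their bound for general tori is more complicated. Noncompact elements require a separate reduction to the compact case.

\item Aizenbud, Gourevitch, Kazhdan and Sayag \cite{AGKS} make Harish-Chandra's submersion argument effective for all regular semisimple elements in any characteristic. Their bound involves an unspecified constant depending on $\pi$, so it does not give Korman's neighbourhood.
\end{itemize}

\subsection*{What is new}
The main contribution is the proof. We keep Howe's idea of showing that partial traces vanish, but we go down the filtration one step at a time. Only the characters $\chi$ of the finite abelian groups $G_{x,m}/G_{x,m+}$ then occur. If $m>r$ and $\chi$ contributes to the trace, then $\chi$ is trivial on certain commutators with $\gamma$, and on $G_{x,m}\cap G_{y,m}$ for some $y$. The commutators supply the root directions, and the intersection supplies the torus direction. Hence $\chi=1$.

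The argument needs no Clifford theory, nilpotent elements, homogeneity theorem, resolution or submersion principle, and it does not assume Harish-Chandra's theorem. Its only inputs from representation theory are the definitions of admissibility and depth. To my knowledge, the bound $\max\{\rho,s\}$ for an arbitrary tame torus is also new. Like Korman, we do not treat wildly ramified tori.

\section{Standard facts}\label{facts}

Put $\Gamma=\Gal(E/k)$ and $\tG=\mathbf G(E)$. Let $\tB$ be the building of the split group $\tG$, and $\cA\subset\tB$ the apartment of $\mathbf T$. Filtrations over $E$ are indexed using the extension of $\nu$ to $E$. We abbreviate
\[
K_t=G_{x,t},\qquad \tK_t=\tG_{x,t}.
\]
These filtrations consist of compact open subgroups that shrink to $\{1\}$, and they have finitely many jumps in each bounded interval.

Let $U_\alpha=u_\alpha(E)$ be the root group of $\alpha\in\Phi$, and put $U_0=\mathbf T(E)$. Choose a system of positive roots, with Borel subgroup $B=U_0N\subset\tG$. All products $\prod_\alpha$ run over $\Phi\cup\{0\}$ in a fixed order: negative roots, then $0$, then positive roots. An element $g$ of the big cell $\prod_\alpha U_\alpha$ has unique \emph{coordinates} $g_\alpha\in U_\alpha$ with $g=\prod_\alpha g_\alpha$. The point $x$ determines real numbers $n_\alpha$ and filtrations
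\[
U_{\alpha,t}=\{u_\alpha(\lambda):\nu(\lambda)+n_\alpha\ge t\}\quad(\alpha\in\Phi),
\qquad U_{0,t}=\mathbf T(E)_t .
\]
We use four standard facts of structure theory.

\begin{enumerate}
\item[(F1)] \emph{Tame descent} (\cite{Pr}, \cite[1.4.1]{Ad}). We have $\cB=\tB^\Gamma$, and $G_{y,t}=\tG_{y,t}\cap G$ for $y\in\cB$ and $t>0$. In particular, any fixed point of the finite group $\Gamma$ in the affine space $\cA$ can serve as $x$.

\item[(F2)] \emph{Products and commutators} (\cite[\S6.4]{BT}, \cite[\S2]{MP}). For $z\in\cA$ and $t>0$,
\[
\tG_{z,t}=\prod_\alpha U_{\alpha,\,t-\alpha(z-x)} .
\]
For $t=0$ the same factors generate $\tG_{z,0}$. For $t,t'\ge0$ we have $[\tK_t,\tK_{t'}]\subset\tK_{t+t'}$.

\item[(F3)] \emph{Bruhat decomposition} (\cite[\S7.4]{BT}). For every $x'\in\cA$ we have $\tB=\tG_{x',0}\,\cA$.

\item[(F4)] \emph{The Moy--Prasad isomorphism} (\cite[\S\S1--2]{Yu}, \cite[Theorem 13.5.1]{KP}). For $t>0$, the group $W_t=\tK_t/\tK_{t+}$ is a vector space over the residue field of $E$, namely $\mathfrak g(E)_{x,t}/\mathfrak g(E)_{x,t+}$. It is the direct sum of the subspaces $U_{\alpha,t}/U_{\alpha,t+}$ for $\alpha\in\Phi\cup\{0\}$. The group $\tK_0$ acts on it linearly, and $\Gamma$ acts semilinearly.
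\end{enumerate}

In (F3), take $x'$ close to $x$ with $\alpha(x'-x)>0$ for all positive roots $\alpha$. Each group generating $\tG_{x',0}$ in (F2) then lies in $\tK_{0+}$ or in $B\cap\tK_0$. Since $\tK_{0+}$ is normal in $\tK_0$, we get
\begin{equation}\label{bruhat}
\tB=\tK_{0+}\,(B\cap\tK_0)\,\cA .
\end{equation}

\section{Proof of the theorem}

Write $\phi(g)=\gamma^{-1}g\gamma g^{-1}$. We need one group-theoretic lemma, which is proved in Section~\ref{lemproof}.

\begin{lemma}\label{gen}
Let $m>s$ and $y\in\cB$. The group $K_m$ is generated by $K_{m+}$, by $K_m\cap G_{y,m}$, and by $K_m\cap\phi(K_{m-s})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e_t$ and $e_{t+}$ be the averaging projections onto $V^{K_t}$ and $V^{K_{t+}}$. Fix $\delta=\gamma h$ with $h\in K_{r+}$. We claim that
\begin{equation}\label{step}
\tr(\pi(\delta)e_{m+})=\tr(\pi(\delta)e_m)\qquad\text{for every }m>r .
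\end{equation}
For a character $\chi$ of the finite abelian group $K_m/K_{m+}$, let $e_\chi$ be the $K_m$-equivariant projection of $V$ onto its $\chi$-eigenspace. It has finite rank. We have $e_{m+}=\sum_\chi e_\chi$, and the term for $\chi=1$ is $e_m$. So it suffices to suppose that $\tr(\pi(\delta)e_\chi)\ne0$ and to show that $\chi=1$.

\smallskip
\emph{(a) $\chi$ is trivial on $K_m\cap G_{y,m}$ for some $y\in\cB$.}
The subspace $\sum_{y\in\cB}V^{G_{y,m}}$ is $G$-stable, and it is nonzero because $m>\rho$. Hence it is $V$. As $e_\chi\neq0$, there are $y\in\cB$ and $v\in V^{G_{y,m}}$ with $e_\chi v\ne0$. For $u\in K_m\cap G_{y,m}$ we have $e_\chi v=e_\chi\pi(u)v=\chi(u)e_\chi v$, so $\chi(u)=1$. (This is the usual intertwining argument, as in \cite{Ho,MP}.)

\smallskip
\emph{(b) $\chi$ is trivial on $K_m\cap\phi(K_{m-s})$.}
Let $g\in K_{m-s}$ with $\phi(g)\in K_m$. Since $h\in K_{s+}$, it commutes with both $g$ and $\phi(g)$ modulo $K_{m+}$. Therefore
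\[
g\delta g^{-1}=\gamma\,\phi(g)\,ghg^{-1}\in\delta\,\phi(g)\,K_{m+}.
\]
Since $m-s>0$, conjugation by $g$ is trivial on $K_m/K_{m+}$, so $\pi(g)$ commutes with $e_\chi$. Hence
\[
\tr(\pi(\delta)e_\chi)=\tr(\pi(g\delta g^{-1})e_\chi)=\chi(\phi(g))\,\tr(\pi(\delta)e_\chi),
\]
and $\chi(\phi(g))=1$.

\smallskip
By Lemma~\ref{gen}, (a) and (b) force $\chi=1$. This proves \eqref{step}.

Applying \eqref{step} at the successive jumps of the filtration gives, for every $m>r$,
\[
\tr(\pi(\delta)e_m)=\tr(\pi(\delta)e_{r+})=\tr(\pi(\gamma)e_{r+})=:c .
\]
Thus $\Theta_\pi(1_{\delta K_m})=c\vol(K_m)$ for all $\delta\in\gamma K_{r+}$ and $m>r$. These characteristic functions and their $G$-conjugates span $C_c^\infty({}^G(\gamma K_{r+}))$. Both $\Theta_\pi$ and Haar measure are invariant under conjugation, so $\Theta_\pi(f)=c\int_Gf$ for every $f$ in this space.
\end{proof}

\section{Proof of Lemma \ref{gen}}\label{lemproof}

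\subsection{Over the splitting field}\label{split}
Let $C\subset W_m$ be the sum of the images of the $U_{\alpha,m}$ for $\alpha\in\Phi$. Put
\[
J=\{g\in\tK_{m-s}:\phi(g)\in\tK_m\},\qquad I=\tK_m\cap\tG_{y,m},
\]
and let $D$ be the image of $I$ in $W_m$.

\smallskip
\emph{The root directions.}
We have $\phi(gg')=\phi(g)\cdot g\phi(g')g^{-1}$, and $\tK_{m-s}$ acts trivially on $W_m$. So $J$ is a group, and $\phi$ induces a homomorphism $\bar\phi\colon J\to W_m$. For $\alpha\in\Phi$, put $s_\alpha=\nu(\alpha(\gamma)^{-1}-1)\le s$. The formula
\begin{equation}\label{root}
\phi(u_\alpha(\lambda))=u_\alpha\bigl((\alpha(\gamma)^{-1}-1)\lambda\bigr)
\end{equation}
shows that $\phi$ maps $U_{\alpha,m-s_\alpha}\subset\tK_{m-s}$ onto $U_{\alpha,m}$. Hence $C\subset\bar\phi(J)$.

\smallskip
\emph{The torus direction.}
By \eqref{bruhat}, we can write $y=qz$, where $z\in\cA$ and $q\in\tK_{0+}b$ for some $b\in B\cap\tK_0$. Then
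\begin{equation}\label{conj}
I=q\,(\tK_m\cap\tG_{z,m})\,q^{-1}\supset q\,U_{0,m}\,q^{-1}.
\end{equation}
Let $\xi\in U_{0,m}$. The element $q\xi q^{-1}\in I$ has the same image in $W_m$ as $b\xi b^{-1}$. Since $B/N$ is abelian, $b\xi b^{-1}\in\xi\,(N\cap\tK_m)$. The image of $N\cap\tK_m$ lies in $C$, by (F2) and uniqueness of coordinates. So the image of $\xi$ lies in $C+D$. We conclude that
\begin{equation}\label{sum}
W_m=C+D,\qquad C\subset\bar\phi(J).
\end{equation}
If $E=k$, this is Lemma~\ref{gen}. In general it remains to take Galois invariants.

\subsection{Descent}
Since $E/k$ is tame, there is an element $a$ of the ring of integers of $E$ with $\sum_{\sigma\in\Gamma}\sigma(a)=1$.

Call an open subgroup $P\subset\tK_{0+}$ \emph{linear} if, for every $t>0$, the image of $P\cap\tK_t$ in $W_t$ is a vector subspace. A subgroup of the form $\prod_\alpha U_{\alpha,t_\alpha}$ with all $t_\alpha>0$ is linear, because that image is the sum of the $U_{\alpha,t}/U_{\alpha,t+}$ with $t_\alpha\le t$. By (F4), its $\tK_0$-conjugates are linear too.

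The next lemma is additive Hilbert~90 applied step by step; compare \cite[\S2]{Yu}.

\begin{lemma}\label{h90}
If $P$ is linear and $\Gamma$-stable, then every $\Gamma$-stable coset $gP\subset\tG$ meets $G$.
\end{lemma}

\begin{proof}
The elements $g^{-1}\sigma(g)$, $\sigma\in\Gamma$, lie in $P\cap\tK_t$ for some $t>0$. Their images $w_\sigma\in W_t$ satisfy $w_{\sigma\tau}=w_\sigma+\sigma(w_\tau)$. Hence $w=\sum_\tau\tau(a)w_\tau$ satisfies $w-\sigma(w)=w_\sigma$. By linearity, $w$ lifts to some $p\in P\cap\tK_t$, and then $(gp)^{-1}\sigma(gp)\in\tK_{t+}$ for all $\sigma$. Replace $g$ by $gp$ and repeat at the next jump. The resulting sequence converges in $gP$ to a $\Gamma$-fixed element.
\end{proof}

We check that $I$ and the kernels of $I\to W_m$ and $\bar\phi\colon J\to W_m$ are linear. By \eqref{conj}, the first two are the conjugates by $q\in\tK_0$ of $\tK_m\cap\tG_{z,m}$ and $\tK_{m+}\cap\tG_{z,m}$. Both intersections have the form $\prod_\alpha U_{\alpha,t_\alpha}$, by (F2) and uniqueness of coordinates.

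For $\ker\bar\phi$, note that multiplication induces a surjection
\[
\prod_\alpha\bigl(U_{\alpha,0+}/U_{\alpha,m+}\bigr)\longrightarrow\tK_{0+}/\tK_{m+}.
\]
By (F4) the two finite sets have the same size, so this is a bijection. In other words, $\tK_{m+}\,g=\prod_\alpha(U_{\alpha,m+}\,g_\alpha)$ for every $g\in\tK_{0+}$. The coordinates of $\gamma^{-1}g\gamma=\phi(g)g$ are $\gamma^{-1}g_\alpha\gamma=\phi(g_\alpha)g_\alpha$. So $\phi(g)\in\tK_{m+}$ if and only if $\phi(g_\alpha)\in U_{\alpha,m+}$ for all $\alpha$. By \eqref{root}, $\ker\bar\phi$ is therefore the ordered product of $U_{0,m-s}$ and the groups $U_{\alpha,(m-s_\alpha)+}$ for $\alpha\in\Phi$. It is thus linear.

Now let $u\in K_m$. By \eqref{sum}, its image $\bar u\in W_m$ is $w_1+w_2$ with $w_1\in C$ and $w_2\in D$. The group $\Gamma$ fixes $x$, $y$ and $\gamma$, and permutes the root groups. So $C$ and $D$ are $\Gamma$-stable subspaces, $I$ and $J$ are $\Gamma$-stable groups, and $\bar\phi$ is $\Gamma$-equivariant. The additive map $w\mapsto\sum_\sigma\sigma(aw)$ fixes $\bar u$, sends $C$ into $C^\Gamma$, and sends $D$ into $D^\Gamma$. We may therefore assume that $w_1$ and $w_2$ are fixed by $\Gamma$.

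The fibre of $\bar\phi$ over $w_1$ and the fibre of $I\to W_m$ over $w_2$ are then $\Gamma$-stable cosets of the two kernels. By Lemma~\ref{h90} they contain elements $g\in J\cap G$ and $d\in I\cap G$, respectively. By (F1),
\[
g\in K_{m-s},\qquad\phi(g)\in K_m,\qquad d\in K_m\cap G_{y,m},\qquad u\in\phi(g)\,d\,K_{m+}.
\]
This proves Lemma~\ref{gen}, and with it Theorem~\ref{main}. \qed

\begin{remark}
One cannot in general replace $r+$ by $r$ in Theorem~\ref{main}. Let $\rho$ and $s$ be positive integers, $\varpi$ a uniformizer of $k$, and $\eta$ a character of $k^\times$ of depth $\rho$. Take $G=GL_2(k)$ and $\gamma=\operatorname{diag}(1+\varpi^s,1)$, and let $\pi$ be the normalized principal series induced from $\eta\otimes\eta$. It is irreducible of depth $\rho$. For distinct units $\lambda,\mu$, the induced character formula gives
\[
\Theta_\pi(\operatorname{diag}(\lambda,\mu))=2\eta(\lambda\mu)/|\lambda-\mu|.
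\]
If $\rho>s$, then on $\gamma T_\rho$ the denominator is constant and the numerator is not. If $\rho\le s$, then $\Theta_\pi$ is unbounded on the regular elements of $\gamma T_s=T_s$.
\end{remark}

\end{document}
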